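\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Form}{Form}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{df}{Definition}
\newtheorem{rmk}{Remark}

\begin{document}

\title[A parametric $h$-principle for indefinite maps]{A parametric $h$-principle for indefinite maps and broken Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homotopic broken Lefschetz fibrations are known to be joined by a path of maps without definite folds. This paper determines the weak homotopy type of the whole space of such maps, between closed manifolds of any dimensions $n$ and $q$ with $n\geq q+2$. Subject to a necessary condition on fundamental groups, this space satisfies the full parametric $h$-principle, and so does the subspace of maps with connected fibers. For maps from a 4-manifold to the 2-sphere, both spaces have the same $\pi_0$, $\pi_1$ and $\pi_2$ as the space of all maps, and this range is sharp. Further applications are the elimination of definite folds for maps from 5-manifolds to 3-manifolds, and an obstruction to their elimination in dimensions $(8,6)$.
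\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Broken Lefschetz fibrations arose in the study of near-symplectic 4-manifolds \cite{ADK}. Lekili \cite{L} showed that, up to small perturbations, they are the generic maps to a surface that have no definite folds. Saeki \cite{S1,S2} proved that definite folds can be removed from a map to $S^2$, and Williams \cite{W} removed them from homotopies, so that homotopic broken Lefschetz fibrations are related by Lekili's moves. The most general theorems of this kind that we know are due to Gay and Kirby \cite{GK}. They prove existence and uniqueness, with connected fibers, for maps of $n$-manifolds to surfaces ($n\geq4$), and also for maps to the circle. Baykur and Saeki \cite{BS} give explicit algorithms for simplifying such maps in dimension four. All of these results concern path components, and targets of dimension at most two. For targets of higher dimension, Eliashberg, Galatius and Mishachev \cite{EGM} remove definite folds and connect fibers, but by surgeries that change the source.

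The main result of this paper, Theorem \ref{T}, removes both restrictions. For closed manifolds $M^n$ and $Q^q$ with $n\geq q+2$, it identifies the space of maps $M\to Q$ that stay free of definite folds under perturbation with a space of sections of a bundle, up to weak homotopy equivalence. It does the same for maps with connected fibers. There is no bound on $q$ or on the number of parameters, and the condition $n\geq q+2$ cannot be relaxed to $n\geq q+1$. The theorem of \cite{W} follows from the statement about $\pi_0$ for $(n,q)=(4,2)$. The case $(n,q)=(5,3)$ answers the last question of \cite{W} for closed manifolds.

The proof relies on the holonomic approximation and wrinkling theorems of Eliashberg and Mishachev \cite{EM1,EM2}. Its general plan, to wrinkle first and then absorb the wrinkles using disjoint auxiliary arcs, is modeled on their work on $S$-immersions \cite{EM3}. Realizing a formal solution one singular stratum at a time is an idea found in the work of Ando \cite{An}. The case-by-case study of singularities in \cite{W,GK} is replaced by a single explicit move. This move connects fibers by a process resembling Stallings' folding of graphs \cite{St}, and it also lets definite wrinkles cancel.

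\section{A calculus of indefinite maps}

Throughout, $M^n$ and $Q^q$ are closed connected smooth manifolds, not necessarily orientable, with $q\geq1$. Except in Remark \ref{codimone}, we assume $d=n-q\geq2$. Spaces of smooth maps have the $C^\infty$ topology.

\subsection{The indefinite relation}
Consider the 2-jet of a map $f:M\to Q$ at a point where its differential $A$ has corank $c$, so that $\dim\ker A=d+c$. For each covector $\xi$ with $\xi A=0$, the second derivative of $\xi\circ f$ restricts to a well-defined quadratic form $H_\xi$ on $\ker A$. A \emph{definite fold} is a point with $c=1$ at which $H_\xi$ is definite.

\begin{df}
The jet is \emph{indefinite} if, for every $\xi\neq0$ with $\xi A=0$, the form $H_\xi$ is negative definite on some subspace of dimension $c$. Equivalently, $H_\xi$ takes a negative value on every subspace of dimension $d+1$. Let $\cR\subset J^2(M,Q)$ be the set of indefinite jets. Write
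\begin{itemize}
\item $\Ind(M,Q)$ for the space of maps all of whose 2-jets lie in $\cR$;
\item $\Con(M,Q)$ for the interior of the set of smooth maps all of whose fibers are nonempty and connected;
\item $\Form(M,Q)$ for the space of \emph{formal solutions}, that is, sections of $\cR\to M$.
\end{itemize}
The \emph{$\pi_1$-index} of $f$ is the index of $f_*\pi_1M$ in $\pi_1Q$.
\end{df}

Regular jets are indefinite, and so are indefinite folds, cusps and swallowtails. Lefschetz critical points are indefinite too, since there $c=2$ and every $H_\xi$ has signature $(2,2)$. Thus $\Ind(M,S^2)$ contains all broken Lefschetz fibrations and all of Lekili's moves. The condition defining $\cR$ is known in control theory as a criterion for a map to be open \cite[Chapter 20]{AS}.

\begin{lemma}\label{basic}
The set $\cR$ is open, and $\Ind(M,Q)$ is the interior of the set of maps without definite folds. It contains $\Con(M,Q)$. Maps in $\Ind(M,Q)$ have finite $\pi_1$-index, and maps in $\Con(M,Q)$ have $\pi_1$-index one.
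\end{lemma}
\begin{proof}
A jet lies outside $\cR$ when $H_\xi\geq0$ on some $(d+1)$-plane $K\subset\ker A$, for some unit $\xi$ with $\xi A=0$. By compactness of the set of pairs $(\xi,K)$, this is a closed condition. Such a jet is a limit of definite folds: perturb $A$ to have kernel $K$ and image $\ker\xi$, and add a small positive form. This proves the first sentence.

A definite fold point is isolated in its fiber. If that fiber is connected it is a single point, and then some nearby fibers are empty. Hence $\Con\subset\Ind$.

Now lift $f\in\Ind$ to $\tilde f:M\to\tilde Q$, where $\tilde Q$ is the cover corresponding to $f_*\pi_1M$. If $\tilde f$ were not onto, some coordinate ball would meet its image only at boundary points. The conormal $\xi$ at such a point would have $\xi A=0$ and $H_\xi$ semidefinite, which is impossible. So $\tilde f$ is onto and the cover is finite. If the fibers of $f$ are connected, the cover has one sheet.
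\end{proof}

\begin{thm}\label{T}
Let $M^n$ and $Q^q$ be closed connected manifolds with $q\geq1$ and $n\geq q+2$.
\begin{enumerate}
\item[(a)] The map $j^2:\Ind(M,Q)\to\Form(M,Q)$ is a weak homotopy equivalence onto the union of the components whose underlying maps have finite $\pi_1$-index.
\item[(b)] Its restriction to $\Con(M,Q)$ is a weak homotopy equivalence onto the union of the components whose underlying maps have $\pi_1$-index one.
\end{enumerate}
\end{thm}

\subsection{Two local facts}

\begin{lemma}\label{fiber}
The fiber $\cR_0$ of $\cR\to M\times Q$ is $(2d+2)$-connected.
\end{lemma}
\begin{proof}
Call a jet of corank one \emph{umbilic} if $H_\xi$ is a multiple of the Euclidean form. In the vector space of jets, those of corank at least two have codimension $2d+4$. The umbilic jets have codimension $d+\binom{d+2}{2}\geq2d+4$. So the complement $V$ of these two sets is $(2d+2)$-connected, and a sphere of dimension at most $2d+2$ in $\cR_0$ can be perturbed into $\cR_0\cap V$.

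Deform $V$ by changing only second derivatives, in such a way that at each singular jet $H_\xi$ moves linearly to its traceless part. Indefinite forms stay indefinite along the way, and a nonzero traceless form is indefinite. So the deformation preserves $\cR_0\cap V$ and carries all of $V$ into it. The lemma follows.
\end{proof}

The next proof uses Agrachev's method of studying a quadratic map through its sphere of covectors \cite{Ag}.

\begin{lemma}\label{small}
Every singular point of an indefinite map $f$ has a neighborhood that contains no component of any fiber of any map sufficiently close to $f$.
\end{lemma}
\begin{proof}
Let the point have corank $c$. Write nearby maps locally as $g=(g',g'')$, where $g'$ is a submersion to $\R^{q-c}$ and $g''$ takes values in $\R^c$. Identify each local level set of $g'$ with an open ball $\mathbb B\subset\R^{d+c}$. Suppose that the ball is small and $g$ is close to $f$. Then for each unit $\eta\in\R^c$, the function $\eta\cdot g''$ is strictly concave on $\mathbb B$ along the translates of some $c$-plane. It suffices to show that a level set $L=\{g''=u\}\subset\mathbb B$ has no compact component.

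Put $U=\mathbb B\setminus L$, and let
\[\tilde U=\{(\eta,x)\in S^{c-1}\times\mathbb B:\ \eta\cdot(g''(x)-u)>0\}.\]
Use coefficients in $\Z/2$. The projection $\tilde U\to U$ is a bundle of open hemispheres, so $H^1_{\rm cpt}(U)\cong H^c_{\rm cpt}(\tilde U)$. The fiber $U_\eta$ of $\tilde U\to S^{c-1}$ projects along the $c$-plane, with convex fibers, onto an open subset of $\R^d$. Hence $H_i(U_\eta)=0$ for $i\geq d$, and by Poincar\'e duality $H^i_{\rm cpt}(U_\eta)=0$ for $i\leq c$. The Leray spectral sequence with compact supports gives $H^c_{\rm cpt}(\tilde U)=0$. The exact sequence $H^0_{\rm cpt}(\mathbb B)\to H^0_{\rm cpt}(L)\to H^1_{\rm cpt}(U)$ now shows that $H^0_{\rm cpt}(L)=0$, as required.
\end{proof}

\subsection{Families, sheets and trees}
A smooth family $f_t$, with $t$ in a compact $k$-manifold $P$, is regarded as a map
\[F:X=P\times M\to B=P\times Q.\]
Families are tacitly extended a little beyond $\partial P$. Let $X^\circ$ be the set of regular points of $F$.

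Call $F$ \emph{generic} if each fiber has finitely many singular points. Germs that are not finitely $\mathcal K$-determined form a set of infinite codimension (Tougeron's theorem; see \cite{Wa}). So a small perturbation makes $F$ generic, and also makes every $f_t$ finite-to-one on a given embedded graph. For generic $F$, the singular set of $f_t$ has dimension at most $q\leq n-2$. The regular set of $f_t$ is therefore connected, and its fundamental group surjects onto $\pi_1M$.

A \emph{sheet} is a component of $F^{-1}(b)\cap X^\circ$, for some $b\in B$. The set $E(F)$ of sheets has the quotient topology from $X^\circ$. The projection $E(F)\to B$ is a local homeomorphism, though $E(F)$ is usually not Hausdorff. A section of $E(F)$ over a compact set is \emph{carried} by a compact subset of $X^\circ$. This subset consists of finitely many local sections of $F$, together with paths in fibers joining them over the overlaps. Any family that is $C^1$-close to $F$ near the carrier also has such a section.

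A compact set $Z\subset X$ is \emph{thin} if $Z\cap X^\circ$ is covered by the images of countably many local sections of $F$. A \emph{vertical chart} on $B$ is a system of coordinates $(y,z)\in\R^{k+q-1}\times\R$ in which $t$ depends only on $y$.

\begin{lemma}\label{legs}
Let $Z$ be thin. Any section of $E(F)$ over a vertical segment $\{y_0\}\times[z_0,z_1]$ is represented by a smooth section of $F$ that misses $Z$. Its germ at $z_1$ can be any representative germ missing $Z$, and it extends to a section missing $Z$ for all $y$ near $y_0$.
\end{lemma}
\begin{proof}
The union of the given sheets is a manifold that submerses onto the segment with connected fibers. Local sections can be joined by sliding along paths in fibers, so there is a global section with the given germ. It has a neighborhood $[z_0,z_1]\times D^d$ on which $F$ is the projection. The set $Z$ meets this neighborhood inside countably many smooth arcs, whose projections to $D^d$ have measure zero because $d\geq2$. So almost every parallel section misses $Z$, and near $z_1$ we interpolate back to the given germ. The last claim follows from the implicit function theorem.
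\end{proof}

\begin{lemma}\label{disjoint}
Fix a vertical chart, a compact polyhedron $Y$ of $y$-values, and a class of thin sets called \emph{pieces}. Assume that each piece $A$ lies over a compact set $Y_A$ of $y$-values, and that its part over a compact subset of $Y_A$ is again a piece. Suppose that for every $y\in Y$ and every thin $Z'$ there is a piece $A$ missing $Z'$ with $y\in\Int Y_A$. Then for every thin $Z$ there are finitely many \emph{disjoint} pieces missing $Z$ for which the sets $\Int Y_A$ cover $Y$.
\end{lemma}
\begin{proof}
Induct on $r=\dim Y$. Triangulate $Y$ so finely that each $r$-simplex $\tau$ lies in $\Int Y_{A_\tau}$ for a piece $A_\tau$ missing $Z$. By induction, cover the $(r-1)$-skeleton using disjoint pieces that miss the thin set $Z\cup\bigcup A_\tau$. The uncovered parts of the $r$-simplices are disjoint compact sets. Restrict the $A_\tau$ to disjoint compact neighborhoods of these sets.
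\end{proof}

Fix a smooth function $\zeta(z)$ that equals $0$ for $z\geq0$ and $1$ for $z\leq-\frac12$.

\begin{df}
A \emph{tree} consists of a vertical chart, compact sets $Y_1,\dots,Y_N$ of $y$-values, numbers $w_1,\dots,w_N$, and an embedding into $X^\circ$ of a neighborhood of
\[\bigcup_i\{(y,z,w,v):\ y\in Y_i,\ -3\leq z\leq2,\ w=w_i\zeta(z),\ v=0\},\]
where $w\in\R$ and $v\in\R^{d-1}$. We require that $F=(y,z)$ in these coordinates, and that $w_i\neq w_j$ whenever $i\ne j$ and $Y_i$ meets $Y_j$. The $i$th set in the union is the $i$th \emph{branch}. Its part with $z\leq-\frac12$ is the $i$th \emph{leg}, and the common part with $z\geq0$ is the \emph{trunk}.
\end{df}

Trees arise as follows. Start with a section of $F$ over the levels $-\frac12\leq z\leq2$, and choose product coordinates $(w,v)$ around it. For small $w_i$, continue the lines $(w,v)=(w_i,0)$ down to $z=-3$ by any disjoint sections over the sets $Y_i$. The coordinates extend along these legs by the flow of a lift of $\partial_z$ tangent to them.

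\subsection{The junction move}
Given a tree and a small $\delta>0$, let $W$ be the union of the sets
\[\{y\in Y_i,\ -3\leq z\leq2,\ |w-w_i\zeta(z)|\leq\delta,\ |v|\leq\delta\}.\]
Each fiber of $F$ meets $W$ in finitely many disjoint compact convex sets. Choose the following data:
\begin{itemize}
\item smooth functions $\mu_i(y)\geq0$ supported in $\Int Y_i$, with $\mu_0=1-\sum_{i\geq1}\mu_i\geq0$;
\item a diffeomorphism $\theta$ of $\R$ with $\theta(z)\leq z$ and $\theta(0)=-2$, equal to the identity outside a compact subset of $(-3,2)$;
\item an even bump function $\chi$ with $\chi(0)=1$, $\chi''(0)<0$, $\chi'<0$ on $(0,\delta/2)$, and $\chi=0$ on $[\delta/2,\infty)$.
\end{itemize}
Put $h_0=z$ and, for $i\geq1$,
\[h_i=z-\chi(w-w_i\zeta(z))\,(z-\theta(z)).\]
For a large constant $\Lambda\geq2$, define $m(y,z,w)$ and $G(y,z,w,v)$ by
\begin{equation}\label{move}
e^{-\Lambda m}=\sum_{i\geq0}\mu_i\,e^{-\Lambda h_i},\qquad G=z-\chi(|v|)\,(z-m).
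\end{equation}
The \emph{junction move} replaces $F$ by the family $F'$ that equals $(y,G)$ on $W$ and $F$ elsewhere. The two families differ only on a compact subset of $\Int W$. Scaling $\mu_1,\dots,\mu_N$ to zero gives a homotopy from $F'$ to $F$ through junction moves.

Say that a compact set $\Theta\subset X$ \emph{catches} $F$ if, for each $t$ and each neighborhood of $\Theta$, every component of every fiber of every map close enough to $f_t$ meets that neighborhood.

\begin{lemma}\label{junction}
If $\Lambda$ is large enough, the move has the following properties.
\begin{enumerate}
\item The maps $f'_t$ are indefinite on $W$.
\item Along the trunk $\partial_zG>0$. If $\mu_0(y)=0$, then $G(y,0,0,0)=-2$.
\item The move induces a continuous map $E(F)\to E(F')$ over $B$. If $\mu_i(y)=\mu_j(y)=\frac12$ for distinct $i,j\geq1$ and $|\lambda+1|\leq\frac14$, this map identifies the sheets of legs $i$ and $j$ over $(y,\lambda)$.
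\item If $f_t\in\Con$, then $f'_t\in\Con$. If $\Theta$ catches $F$ and misses $W$, then $\Theta$ catches $F'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The derivative of $h_i$ along $\partial_z+w_i\zeta'\partial_w$ is $1-\chi+\chi\theta'>0$. So $h_i$ has no critical points in the $(z,w)$-plane, and it equals $z$ outside a compact set. For large $\Lambda$,
\[\Delta e^{-\Lambda h_i}=\Lambda e^{-\Lambda h_i}(\Lambda|\nabla h_i|^2-\Delta h_i)>0\]
for all $i$. Thus $e^{-\Lambda m}$ is strictly subharmonic in $(z,w)$, and $\Delta m<0$ at every critical point of $m(y,\cdot)$. Also $m\leq z$, because every $h_i\leq z$.

At a critical point of $G(y,\cdot)$ we have $\chi(|v|)\nabla(z-m)=\nabla z\neq0$. Hence $\chi(|v|)>0$. Also $z-m>0$, since a nonnegative function has zero gradient where it vanishes. The equation $\partial_vG=0$ now forces $v=0$, and then $\nabla m=0$. At such a point the Hessian of $G$ is positive in the $v$-directions and has negative trace on the $(z,w)$-plane. So it is indefinite.

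(2) On the trunk, $e^{-\Lambda G}=\mu_0e^{-\Lambda z}+(1-\mu_0)e^{-\Lambda\theta(z)}$.

(3) Since $d\geq2$, removing $W$ from a sheet of $F$ leaves a nonempty connected set. This set lies in a single sheet of $F'$, which defines the map.

In the $(z,w)$-plane, follow branch $i$ from level $\lambda$ up to level $0$, and then follow branch $j$ back down to level $\lambda$. Along this path
\[m\leq-2+(\log2)/\Lambda<\lambda\leq z,\]
and $z=\lambda$ only at the ends. So there is a continuous function $r\in(0,\delta/2]$ on the path with $\chi(r)=(z-\lambda)/(z-m)$. Taking $v=rv_0$ for a fixed unit vector $v_0$ lifts the path into $\{G=\lambda\}$. The lifted path consists of regular points, because $v\neq0$. At its ends $r=\delta/2$, and increasing $r$ leads out of $W$ into the old sheets of the two legs.

(4) Let $g'$ be close to $f'_t$. Compose it with a diffeomorphism close to the identity and supported near $W$. In this way we may assume that $g'=(y,G')$ on $W$, where $G'=z$ near $\partial W$. Let $g$ equal $f_t$ on $W$ and $g'$ elsewhere. Then $g$ is close to $f_t$, and removing $W$ from a fiber of $g$ does not change its set of components.

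Fix $y$ and extend $G'(y,\cdot)$ by $z$ to all of $\R^{d+1}$. By (1) and the openness of $\cR$, this function has no local extrema. If a level set had a compact component, that component would lie in a compact domain whose boundary is connected and misses the level set. There would then be an extremum inside the domain. So every component of a fiber of $g'$ leaves $W$. The components of a fiber of $g$ therefore surject onto those of the corresponding fiber of $g'$, and both claims follow.
\end{proof}

\section{Proof of the main theorem}

The first step uses junction moves to connect the fibers of an indefinite family. The next two steps turn a family of formal solutions into a family of maps that is indefinite except at finitely many wrinkles. The last step cancels the offending wrinkles.

\subsection{Connecting the fibers}
Fix a generic family $F$, not necessarily indefinite, and a thin set $Z$. In this subsection a \emph{move} is a junction move with $W\cap Z=\emptyset$.

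Call a pair of sheets over the same point \emph{joinable} if it has a neighborhood in $E(F)\times_BE(F)$ with the following property: after any finite sequence of moves, some further finite sequence identifies all the pairs in that neighborhood. Pairs that have been identified stay identified. So joinability is an open equivalence relation, and every compact set of joinable pairs can be identified by finitely many moves. Let $\bar E_t$ be the quotient, by this relation, of the part of $E(F)$ over $\{t\}\times Q$.

\begin{lemma}\label{folding}
The space $\bar E_t$ is connected and Hausdorff, and $\bar E_t\to Q$ is a local homeomorphism. In particular, if $E(F)$ has a section over $\{t\}\times Q$, then any two sheets over a point of $\{t\}\times Q$ are joinable.
\end{lemma}
\begin{proof}
The space is connected because it is a quotient of the regular set of $f_t$. The projection is a local homeomorphism because the relation is open.

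For the Hausdorff property, let $\rho_1,\rho_2$ be sections of $E(F)$ over an open set $T\times U$, where $U$ is a coordinate ball. Suppose they are joinable at some $b'\in\{t\}\times U$. We must show that they are joinable at any other $b\in\{t\}\times U$. Choose a vertical chart in $T\times U$ with $b=(y_0,-1)$ and $b'=(y_0,0)$, and a small cube $Y$ around $y_0$. Scale $z$ so that the chart contains $Y\times[-3,2]$, and so that $Y\times[-\frac12,2]$ lies in the neighborhood of $b'$ given by joinability.

After any sequence of moves, further moves make $\rho_1=\rho_2$ over $Y\times[-\frac12,2]$. Now take any $y\in Y$ and any thin $Z'$. Lemma \ref{legs}, applied once above the level $-\frac12$ and twice below it, gives a tree over a neighborhood of $y$ that misses $Z'$ and has two legs, representing $\rho_1$ and $\rho_2$. By Lemma \ref{disjoint}, there are finitely many disjoint such trees, missing $Z$, the interiors of whose bases cover $Y$. Perform a move on each of them, with $\mu_1=\mu_2=\frac12$ on compact sets that still cover $Y$. By Lemma \ref{junction}(3), this identifies $\rho_1$ with $\rho_2$ over $Y\times[-\frac54,-\frac34]$. So they are joinable at $b$.

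Finally, a section of $\bar E_t\to Q$ has open and closed image, so it is onto.
\end{proof}

\begin{prop}\label{connect}
Every compact family of indefinite maps of $\pi_1$-index one is homotopic, through indefinite families, to a family $F'$ in $\Con(M,Q)$ for which $E(F')\to B$ has a section. A compact subfamily that starts in $\Con(M,Q)$ stays there.
\end{prop}
\begin{proof}
Perturb the family to a generic one $F$. We first find a thin set that catches it. Given $b=(t,u)$, surround the singular points of $F^{-1}(b)$ by small neighborhoods as in Lemma \ref{small}, with disjoint closures. Cover the rest of the fiber by finitely many boxes $U\times D^d$ on which $F$ is the projection. If $g$ is close to $f_t$ and $u'$ is close to $u$, then each component of $g^{-1}(u')$ enters one of the boxes and crosses its central section $U\times\{0\}$. By compactness of $B$, a finite union $\Theta\subset X^\circ$ of compact pieces of such sections catches $F$. Take $Z=\Theta$.

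The image of $\Theta\cap(\{t\}\times M)$ in $\bar E_t$ is compact, hence closed by Lemma \ref{folding}. It contains every point lying over a regular value, and these points are dense. So this image is all of $\bar E_t$, and $\bar E_t\to Q$ is a connected finite covering. On its regular set $f_t$ factors through this covering and is surjective on $\pi_1$, so the covering has one sheet. Thus $\Theta$ meets every fiber, and all pairs in $\Theta\times_B\Theta$ are joinable. Identify them by finitely many moves, and call the result $F'$.

The sheets of the points of $\Theta$ form a section of $E(F')$. By Lemma \ref{junction}(4), $\Theta$ catches $F'$. Any two points of $\Theta$ in one fiber are joined by a path of regular points in that fiber, and such paths persist under perturbation. So all maps close to $f'_t$ have nonempty connected fibers. The last assertion follows from Lemma \ref{junction}(4) and the openness of $\Con$.
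\end{proof}

It follows that $\Con(M,Q)$ is weakly equivalent to the part of $\Ind(M,Q)$ with $\pi_1$-index one. So part (b) of Theorem \ref{T} follows from part (a).

\subsection{Confining the singular set}
A family of formal solutions is a map $\sigma:X\to\cR$ for which $\sigma(t,x)$ is a jet at $x$. It is \emph{holonomic} on an open set if it consists there of the 2-jets of a family of maps.

We use the holonomic approximation theorem \cite[Theorem 3.1.1]{EM2} in its relative form. It concerns a section of a jet bundle defined near a polyhedron of positive codimension. After a $C^0$-small isotopy of the polyhedron, the section can be $C^0$-approximated near it by a holonomic section. Nothing need be changed near a closed subpolyhedron where the section is already holonomic. We apply the theorem on $X$ itself, after extending the jets of $\sigma$ to jets of maps $X\to Q$. The isotopy is not required to preserve $t$.

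Let $j\in\cR$ have corank $c\geq1$ and kernel $K$. Choose a chart with values in $\R^{q-c}\times K$ on $M$, and a chart onto $\R^{q-c}\times\R^c$ on $Q$, in which the differential of $j$ is $(y,x)\mapsto(y,0)$. Write jets in these charts as $(\sigma',\sigma'')$. If the $y$-derivative of $\sigma'$ is invertible, the level set of $\sigma'$ is a graph over $K$. The restriction of $\sigma''$ to this graph has a first derivative $a\in\Hom(K,\R^c)$ and a second derivative $b$. The corank of the jet is the corank of $a$. For fixed $\sigma'$, both $a$ and $b$ are linear in $\sigma''$, and $a$ can be changed freely without changing $b$. Let $b_0$ be the value of $b$ at $j$.

Define a subspace $\nu\subset K$ as follows. If $c=1$, it is a plane on which $b_0$ has signature $(1,1)$. If $c\geq2$, it is a complement to $\{v:b_0(v,\cdot)=0\}$. In both cases $v\mapsto b_0(v,\cdot)|_\nu$ is injective on $\nu$. So there is a linear map $\alpha:\Hom(K,\R^c)\to\nu$, depending only on the restriction to $\nu$, with $\alpha(b_0(v,\cdot))=v$ for $v\in\nu$. Choose $e\in\ker\alpha$ and a linear functional $\beta$ with $\beta(e)=1$, in the following way.
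\begin{itemize}
\item If $c\geq2$, let $\beta$ depend only on the restriction to $\nu$. This is possible because $\dim\Hom(\nu,\R^c)>\dim\nu$.
\item If $c=1$, let $\beta(a)=a(v_0)$ for some $v_0\in K\setminus\nu$, and let $e$ vanish on $\nu$. This is possible because $d\geq2$.
\end{itemize}

Let $\cO(j)$ be the open set of jets in these charts that satisfy three conditions:
\begin{itemize}
\item the $y$-derivative of $\sigma'$ is invertible;
\item for each $\eta\neq0$, the form $\eta\cdot b$ is negative definite on a $c$-plane in $\nu$;
\item the map $v\mapsto\alpha(b(v,\cdot))$ is invertible on $\nu$.
\end{itemize}
There is no condition on $a$. The set $\cO(j)$ contains $j$ and consists of jets of corank at most $c$. It lies in $\cR$, because every $(d+1)$-plane in $K$ meets every $c$-plane nontrivially.

\begin{lemma}\label{confine}
Let $D\subset X$ be compact. Suppose that $\sigma(D)\subset\cO(j)$ and that $\sigma$ is holonomic near $\partial D$. Then $\sigma|_D$ is homotopic in $\cO(j)$, relative to a neighborhood of $\partial D$, to a section that is holonomic near its points of corank $c$.
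\end{lemma}
\begin{proof}
Let $N$ be a neighborhood of $\partial D$ in $D$ on which $\sigma$ is the jet of a family $(f',f'')$. Each $v\in K$ lifts to a vector field $V_v$ on $N$ tangent to the level sets of $(t,f')$. These fields commute, and we have $a(v)=V_vf''$ and $b(v,v')=V_vV_{v'}f''$. Therefore $S=\{\alpha(a)=0\}\subset N$ is a submanifold, with normal space spanned by the fields $V_v$, $v\in\nu$. Choose a compact codimension-zero submanifold $S_1\subset S$ that agrees with $S$ near $\partial D$. Let $\Sigma\subset\Int D$ be its frontier in $S$.

We construct an $\R^c$-valued function $\omega$ near $S$, supported near $\Sigma$, such that
\begin{align*}
&V_vV_{v'}\omega=0\ \ (v,v'\in\nu)\quad\text{and}\quad\alpha(a(\omega))=0&&\text{along }S,\\
&\beta(a(f''+\omega))>0&&\text{along }\Sigma.
\end{align*}
Here $a(\omega)$ denotes the map $v\mapsto V_v\omega$.

If $c\geq2$, prescribe $\omega=0$ and $V_v\omega=u\,e(v)$ along $S$ for $v\in\nu$, where $u$ is a bump function on $S$ that is large on $\Sigma$.

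If $c=1$, prescribe $\omega=u$ and $V_v\omega=0$ along $S$ for $v\in\nu$, where $u$ is a function on $S$. Then $\beta(a(\omega))=\tilde Vu$, where $\tilde V$ is the nowhere zero projection of $V_{v_0}$ to $TS$. Apply holonomic approximation to 1-jets of functions on $S$, along $\Sigma$. After a small isotopy of $S_1$ in $S$, it gives a function $u$ for which $\tilde Vu$ is as large as we wish along $\Sigma$. Cut this function off arbitrarily.

Now add to $\sigma''$ the jet of $\omega$, multiplied by a cutoff function that equals $1$ near $S\cap\operatorname{supp}\omega$ and has very thin support. This hardly changes $b|_\nu$, so it is a homotopy in $\cO(j)$. The new section is holonomic near $S_1\cup\partial D$, and near that set its locus $\{\alpha(a)=0\}$ is still $S$. Since $\beta(a)>0$ on $\Sigma$, the set
\[C=\{\alpha(a)=0,\ \beta(a)\leq0\}\setminus S_1\]
is compact and misses $S_1\cup\partial D$. Choose a function $\varphi\geq0$ that vanishes near $S_1\cup\partial D$ and satisfies $\varphi+\beta(a)>0$ on $C$. Replace $a$ by $a+\varphi e$. This is again a homotopy in $\cO(j)$. Afterwards $a$ vanishes only at points of $S_1$, near which the section is holonomic.
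\end{proof}

\begin{prop}\label{confined}
Suppose that $\sigma$ is holonomic near a closed set $X_0\supset\partial P\times M$. Then $\sigma$ is homotopic in $\cR$, relative to a neighborhood of $X_0$, to a section that is holonomic near all of its singular points.
\end{prop}
\begin{proof}
Use downward induction on $c\geq1$, enlarging $X_0$ at each stage so that it contains all points of corank greater than $c$. Take a fine triangulation of $X$, and add to $X_0$ the top simplices near it. We may assume that $\sigma$ maps a neighborhood of each remaining simplex into the regular jets, or into some $\cO(j)$ with $j$ of corank at most $c$. Apply holonomic approximation along the codimension-one skeleton, relative to $X_0$. If the approximation and the isotopy are small enough, each displaced simplex is still mapped into its assigned open set. Now apply Lemma \ref{confine} to the simplices for which $j$ has corank exactly $c$. The other simplices contain no points of corank $c$.
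\end{proof}

\subsection{Passing to a wrinkled family}
To prove Theorem \ref{T}(a), take $P=D^k$ with $k\geq0$. Let $\sigma$ be a family of formal solutions of finite $\pi_1$-index that is holonomic over $\partial P$. We must deform it to a holonomic family, keeping it holonomic over $\partial P$. Lifting the whole family to a finite cover of $Q$ reduces the problem to the case of $\pi_1$-index one.

\begin{lemma}\label{reservoir}
Let $\sigma_0$ be a formal solution of $\pi_1$-index one. There is an embedded graph $\Gamma\subset M$ whose open regular neighborhood $H$ admits a submersion $h:H\to Q$ such that $j^2h$ is homotopic to $\sigma_0|_H$ in $\cR$ and $E(h)\to Q$ has a section.
\end{lemma}
\begin{proof}
Choose finitely many closed balls $U_i\subset Q$, and smaller closed balls $U_i'\subset\Int U_i$ that cover $Q$. For $i\neq j$, cover $U_i'\cap U_j'$ by the interiors of finitely many closed balls $U_e\subset\Int(U_i\cap U_j)$. Start with the 0-handles $U_i\times D^d$. For each $e$, attach a 1-handle $U_e\times[0,1]\times D^{d-1}$ along discs $U_e\times D^{d-1}$ in $U_i\times\partial D^d$ and $U_j\times\partial D^d$. These discs can be chosen disjoint, because $d\geq2$. Let $H$ be the interior of the result, and let $h$ be its projection to $Q$. The sheets of the sets $U_i'\times\{0\}$ fit together to form a section of $E(h)$.

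The spine of $H$ is a connected graph. Since the underlying map of $\sigma_0$ is surjective on $\pi_1$, the restriction of $h$ to the spine factors through it up to homotopy. Since $n\geq3$, the resulting map of the spine to $M$ can be taken to be an embedding, with image $\Gamma$. Reglue the 1-handles by reflections of $D^{d-1}$ where necessary, so that $H$ is diffeomorphic to a regular neighborhood of $\Gamma$. The sections $j^2h$ and $\sigma_0|_H$ cover homotopic maps. They are homotopic because $\cR_0$ is simply connected, by Lemma \ref{fiber}.
\end{proof}

Apply this lemma to the central member $\sigma_0$ of the family. By Proposition \ref{connect}, we may assume that $\sigma$ is holonomic for $|t|\geq\frac13$, and that its space of sheets has a section over $\{|t|\geq\frac12\}\times Q$. After a perturbation, the maps in this range are finite-to-one on $\Gamma$. Sheets have dimension $d\geq2$, so the section then has a carrier that misses $P\times\Gamma$. Choose $H$ so small that $P\times\bar H$ misses this carrier.

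Since discs are contractible, we can deform $\sigma$ inside $\{|t|\leq\frac34\}\times H$ until it equals $j^2h$ near the product of $\{|t|\leq\frac12\}$ with a carrier for the section of $E(h)$. Let $X_0$ be the union of this product, the first carrier, and $\partial P\times M$. Apply Proposition \ref{confined}. Outside a closed set near which it is holonomic, $\sigma$ is now a formal submersion.

The fibered wrinkling theorem \cite[Theorem 1.5.B]{EM1} says the following. A family of formal submersions that is holonomic near a closed set is homotopic, relative to that set, to the regularized differential of a \emph{wrinkled} family. A wrinkled family is a submersion except in disjoint open sets. In each of these sets it has the form
\begin{equation}\label{wrinkle}
(y,s,x)\mapsto\bigl(y,\ \phi_y(s)+\kappa(x)\bigr),\qquad\phi_y(s)=s^3+3(|y|^2-1)s,
\end{equation}
near the \emph{membrane} $\{x=0,\ |y|^2+s^2\leq1\}$. Here $\kappa$ is a nondegenerate quadratic form on $\R^d$, and the target chart is vertical. The regularized differential is obtained by replacing the entry $\phi_y'(s)$, in a small neighborhood of the membrane, by a function that is positive along $\{x=0\}$.

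At a regular jet, $\cR$ places no condition on second derivatives. The theorem therefore produces a family $F$ with the following properties.
\begin{enumerate}
\item[(i)] $F$ is indefinite away from finitely many disjoint membranes, which miss $\partial P\times M$.
\item[(ii)] The regularized jet of $F$ is homotopic to $\sigma$ in $\cR$, through sections that are holonomic over $\partial P$.
\item[(iii)] $E(F)$ has a section over $\{|t|\leq\frac12\}\times Q$, and a section over $\{|t|\geq\frac12\}\times Q$.
\end{enumerate}
A small perturbation away from the membranes makes $F$ generic and preserves these properties.

\subsection{Removal of the definite wrinkles}
If $\kappa$ is indefinite, the wrinkle \eqref{wrinkle} is already indefinite. Its regularized jet is homotopic to its true jet in $\cR$, by linear interpolation of the entry $\phi_y'(s)$. It remains to remove the wrinkles with $\kappa$ definite. Changing the signs of $s$ and of the last target coordinate if necessary, we may take $\kappa=|x|^2$.

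Enlarge the membrane of each definite wrinkle slightly, to a set
\[D=\{x=0,\ y\in Y,\ s_-(y)\leq s\leq s_+(y)\},\]
where $Y$ is a ball of radius slightly more than $1$. Let $Z$ be the union of these sets $D$ and the membranes of the other wrinkles. It is thin. For each $D$, rescale the last target coordinate, depending on $y$, to a coordinate $z$ with three properties:
\begin{itemize}
\item a short initial part of each segment $[s_-(y),s_+(y)]$, disjoint from the membrane, maps onto $-\frac12\leq z\leq2$;
\item the image of the whole segment lies above the level $z=-2$;
\item the chart contains $Y\times[-3,2]$.
\end{itemize}

By (iii) and Lemma \ref{folding}, the sheet of each initial point $(y,s_-(y),0)$ is joinable to the corresponding value of a section in (iii). These pairs form a compact set, so finitely many moves away from $Z$ identify all of them. Afterwards, the vertical segment from $(y,-\frac12)$ down to $(y,-3)$ lifts to $E(F)$, starting at the sheet of the initial point. Later moves preserve this property.

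Now treat the definite wrinkles in turn. Near the initial part of $D$, use the coordinates $(w,v)=x$. Lemmas \ref{legs} and \ref{disjoint} give disjoint legs that miss $Z$, start at points $(w_i,0)$ with $w_i\neq0$ small, and lie over compact sets $Y_i\subset\Int Y$ whose interiors cover $\{|y|\leq1\}$. They form a tree whose trunk lies in $D$. Perform a junction move on this tree with $\mu_0=0$ for $|y|\leq1$. The move can be taken to miss every membrane and all the other sets $D$. Then shorten $D$ by discarding its initial portion, below the bottom of the trunk. By Lemma \ref{junction}(2), the set $Z$ is still thin. All of these moves are homotopies that are indefinite where they are supported, so (i) and (ii) continue to hold.

Return to the original target coordinate, and let $\hat\phi_y(s)$ be the last component of $F$ along $D$. By Lemma \ref{junction}(2), $\hat\phi_y'>0$ along the trunk. So we can reparametrize $s$ near the trunk to arrange that
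\[F=(y,\ \hat\phi_y(s)+|x|^2)\]
near all of $D$. The function $\hat\phi_y$ has positive derivative at both ends of its segment, and it has a strict global minimum at the left end. For $|y|>1$ this is because its derivative is positive everywhere. For $|y|\leq1$ it is because the left end has been lowered to the level $z=-2$.

Consequently there is a function $\tilde\phi_y\leq\hat\phi_y$ with $\tilde\phi_y'>0$ that agrees with $\hat\phi_y$ near $\partial D$. These conditions are convex, so $\tilde\phi_y$ can be chosen smoothly in $y$. Take a bump function $\chi$ as before, with very small support, and replace the last component of $F$ near $D$ by
\[\tilde G=\hat\phi_y(s)+|x|^2-\chi(|x|)\bigl(\hat\phi_y(s)-\tilde\phi_y(s)\bigr).\]
Then
\begin{equation}\label{convex}
x\cdot\partial_x\tilde G>0\ \text{ for }x\neq0,\qquad\partial_s\tilde G>0\ \text{ for }x=0.
\end{equation}
So the new family is a submersion near $D$. The regularized differential of the old family also satisfies \eqref{convex}, and these inequalities are convex. The two are therefore homotopic through formal submersions, by a homotopy supported near $D$.

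Doing this for every definite wrinkle gives an indefinite family whose jet is homotopic to $\sigma$, through sections that are holonomic over $\partial P$. This proves Theorem \ref{T}.\qed

\begin{rmk}\label{codimone}
The theorem fails for $n=q+1$. An indefinite map $T^2\to S^1$ has only nondegenerate saddles, so by the Euler characteristic it is a submersion. Hence $j^2$ factors through the space of formal submersions. That space is homotopy equivalent to $\Map(T^2,S^1\times S^1)$, and so has trivial $\pi_3$. On the other hand, the deformation in Lemma \ref{fiber} shows that $\cR_0\simeq S^3$. Thus $\Form(T^2,S^1)\simeq\Map(T^2,S^1\times S^3)$, every component of which has nontrivial $\pi_3$.
\end{rmk}

\section{Applications}

\subsection{Comparison with the space of all maps}
Recall that a map is \emph{$r$-connected} if it is bijective on $\pi_i$ for $i<r$ and surjective on $\pi_r$.

\begin{cor}\label{range}
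Let $n\geq q+2$. The inclusion of $\Ind(M,Q)$ into the space of continuous maps of finite $\pi_1$-index is $(n-2q+3)$-connected. So is the inclusion of $\Con(M,Q)$ into the space of continuous maps of $\pi_1$-index one.
\end{cor}
\begin{proof}
The projection $\Form(M,Q)\to\Map(M,Q)$ is a fibration. By Lemma \ref{fiber} and obstruction theory, its fibers are $(2d+2-n)$-connected. Since $2d+3-n=n-2q+3$, the result follows from Theorem \ref{T}.
\end{proof}

Stable maps are dense in dimensions $(5,3)$. By Lemma \ref{basic}, a stable map without definite folds lies in $\Ind$. This gives the following answer to the last question of \cite{W}.

\begin{cor}
A map from a closed connected 5-manifold to a closed connected 3-manifold is homotopic to a stable map without definite folds if and only if it has finite $\pi_1$-index. The fibers can be made connected if and only if the $\pi_1$-index is one. Any two homotopic stable maps without definite folds are joined by a homotopy without definite folds.
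\end{cor}

\subsection{Broken Lefschetz fibrations}
When $d=2$, the range in Corollary \ref{range} is limited by a characteristic class. Fix a metric on $M$. Consider triples consisting of a jet with differential $A$, a 3-plane $K\subset\ker A$, and a nonzero covector $\xi$, taken up to scale, such that $\xi A=0$ and $H_\xi|_K$ is a multiple of the metric. These triples form a vector bundle over the bundle of pairs $([\xi],K)$, whose fibers are compact. Its projection to $J^2(M,Q)$ is proper, misses $\cR$, and defines a mod 2 cycle $\mathcal U$ of codimension $8$.

Write $L=TQ/\ker\xi$. The intersection class of a section of $J^2(M,Q)$ with $\mathcal U$ is the pushforward, from the bundle of pairs $([\xi],K)$, of the top Stiefel--Whitney class of
\begin{equation}\label{bundle}
\Hom(K,TQ)\oplus\Hom(TM/K,L)\oplus(\mathrm{Sym}^2_0K^*\otimes L).
\end{equation}
Here $\mathrm{Sym}^2_0$ denotes the traceless forms. The intersection class is therefore a polynomial of degree 8 in the Stiefel--Whitney classes of $TM$ and $f^*TQ$. The same holds in families.

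\begin{thm}\label{T2}
Let $M$ be a closed connected 4-manifold. The inclusions of $\Con(M,S^2)$ and $\Ind(M,S^2)$ into $\Map(M,S^2)$ are bijective on $\pi_0$, $\pi_1$ and $\pi_2$. On $\pi_3$ they are surjective, but not injective for any base point.
\end{thm}
\begin{proof}
By Corollary \ref{range}, only the last claim needs proof. By Theorem \ref{T}, it suffices to prove it for $\Form(M,S^2)$.

Consider the jets of the maps $(y,x)\mapsto(y,a(x)+b(x))$, where $x\in\R^3$, $a$ is linear and $b$ is a traceless quadratic form. The pairs $(a,b)$ of norm one form a sphere $S^7\subset\cR_0$. It bounds a disc that meets $\mathcal U$ once, transversely. Insert this sphere into a constant $S^3$-family of formal solutions, inside a small 7-ball in $S^3\times M$. The new family covers a constant family of maps, and it bounds a $D^4$-family of jets whose intersection number with $\mathcal U$ is one.

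If the family were null-homotopic in $\Form(M,S^2)$, we would obtain a family of jets over $S^4\times M$ with odd intersection number. But $w(TS^2)=1$, so that number is given by a class of degree 8 pulled back from $M$, which is zero.
\end{proof}

Combined with Lekili's description of generic paths \cite{L}, the statement about $\pi_0$ is the main theorem of \cite{W}, and its fiber-connected form is the corresponding case of \cite{GK}. The statement about $\pi_1$ says that two sequences of moves between the same two fibrations can be deformed into each other without definite folds exactly when they are homotopic as paths of continuous maps. As an example, the component of null-homotopic maps in $\Con(S^4,S^2)$ has
\[\pi_1\cong\pi_5(S^2)=\Z/2,\qquad\pi_2\cong\pi_2(S^2)\oplus\pi_6(S^2)=\Z\oplus\Z/12.\]

\subsection{Definite folds that cannot be removed}
When $d=2$, Corollary \ref{range} eliminates definite folds from all maps of finite $\pi_1$-index as long as $n\leq7$. This bound is sharp, so the existence theorems of Saeki and of Gay and Kirby do not extend to all dimensions without a hypothesis on formal solutions.

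\begin{prop}
There is no indefinite map $\RP^6\times\RP^2\to S^6$. Hence the maps with definite folds form an open dense set.
\end{prop}
\begin{proof}
We compute the intersection number with $\mathcal U$ for any map $M^8\to S^6$, using $w(TS^6)=1$. Write $l=w_1(L)$, $w_i=w_i(TM)$ and $u_i=w_i(TM/K)$. Let $s_\mu$ be the Schur polynomials in the Stiefel--Whitney roots of $K$. By the splitting principle, the top class of \eqref{bundle} is
\[w_3(K)^6\cdot\Bigl(\sum_iu_il^{5-i}\Bigr)\cdot l^2\,(l^3+s_2l+s_{21}).\]
Pushing forward along the fibers $\RP^5$ extracts the coefficient of $l^5$, which is $w_3(K)^6(u_5+s_2u_3+s_{21}u_2)$. Substituting $u_i=\sum_jw_{i-j}s_j$ and applying Pieri's rule turns this into
\[w_3(K)^6\,(w_5+w_4s_1+w_1s_{211}+s_{311}+s_{221}).\]
The Gysin map of the Grassmann bundle sends $w_3(K)^6s_\mu$ to $s_{\mu+(1,1,1)}(TM)$; see \cite[Chapter 4]{FP}. Expanding by the dual Jacobi--Trudi identity gives the intersection number
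\[w_3w_5+w_2w_6+w_1w_2w_5.\]
For $\RP^6\times\RP^2$, with generators $x$ and $y$, we have $w_1=x+y$ and $w_i=x^{i-2}(x^2+xy+y^2)$ for $2\leq i\leq6$. Each of the three terms equals $x^6y^2$, so the number is odd. Thus every section of the jet bundle leaves $\cR$, and the second assertion follows from Lemma \ref{basic}.
\end{proof}

\section{Questions}

\subsection{Folds of higher index}
Gay and Kirby \cite{GK} speculate that folds of index less than $r$ can be removed under suitable hypotheses on connectivity and dimension. The corresponding relation asks that each $H_\xi$ be negative definite on a subspace of dimension $c+r-1$, and Theorem \ref{T} is the case $r=1$. Does an $h$-principle hold when $d\geq2r$? It would seem to require a junction move whose legs are discs of dimension $r$, which is not constructed here.

\subsection{Manifolds with boundary}
The theorems of \cite{GK} also hold relative to prescribed boundary values, whereas this paper treats only closed manifolds. What is the relative form of Theorem \ref{T} when the fibers over the boundary are disconnected?

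\subsection{Relations between moves}
By Theorem \ref{T2}, the relations among Lekili's moves are those arising from generic two-parameter indefinite families, with a quotient that can be computed by homotopy theory. An explicit list of these relations, in terms of base diagrams and vanishing cycles, would be useful for studying the naturality of invariants defined using broken Lefschetz fibrations.

\begin{thebibliography}{EGM}
\bibitem[Ag]{Ag} A. Agrachev, \emph{Topology of quadratic maps and Hessians of smooth maps}, J. Soviet Math. 49 (1990).
\bibitem[AS]{AS} A. Agrachev and Yu. Sachkov, \emph{Control theory from the geometric viewpoint}, Springer, 2004.
\bibitem[An]{An} Y. Ando, \emph{A homotopy principle for maps with prescribed Thom--Boardman singularities}, Trans. Amer. Math. Soc. 359 (2007).
\bibitem[ADK]{ADK} D. Auroux, S. Donaldson and L. Katzarkov, \emph{Singular Lefschetz pencils}, Geom. Topol. 9 (2005).
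\bibitem[BS]{BS} R. \.I. Baykur and O. Saeki, \emph{Simplifying indefinite fibrations on 4-manifolds}, arXiv:1705.11169.
\bibitem[EGM]{EGM} Y. Eliashberg, S. Galatius and N. Mishachev, \emph{Madsen--Weiss for geometrically minded topologists}, Geom. Topol. 15 (2011); arXiv:0907.4226.
\bibitem[EM1]{EM1} Y. Eliashberg and N. Mishachev, \emph{Wrinkling of smooth mappings and its applications I}, Invent. Math. 130 (1997).
\bibitem[EM2]{EM2} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.
\bibitem[EM3]{EM3} Y. Eliashberg and N. Mishachev, \emph{Topology of spaces of $S$-immersions}, arXiv:1108.1270.
\bibitem[FP]{FP} W. Fulton and P. Pragacz, \emph{Schubert varieties and degeneracy loci}, Lecture Notes in Math. 1689, Springer, 1998.
\bibitem[GK]{GK} D. Gay and R. Kirby, \emph{Indefinite Morse 2-functions: broken fibrations and generalizations}, Geom. Topol. 19 (2015); arXiv:1102.0750.
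\bibitem[L]{L} Y. Lekili, \emph{Wrinkled fibrations on near-symplectic manifolds}, Geom. Topol. 13 (2009); arXiv:0712.2202.
\bibitem[S1]{S1} O. Saeki, \emph{Elimination of definite fold}, Kyushu J. Math. 60 (2006).
\bibitem[S2]{S2} O. Saeki, \emph{Elimination of definite fold II}, arXiv:1709.03804.
\bibitem[St]{St} J. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983).
\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Finite determinacy of smooth map-germs}, Bull. London Math. Soc. 13 (1981).
\bibitem[W]{W} J. Williams, \emph{The $h$-principle for broken Lefschetz fibrations}, Geom. Topol. 14 (2010); arXiv:0905.0502.
\end{thebibliography}

\end{document}
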